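\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Return-invariant steady states of anomalous diffusion under non-instantaneous resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle which moves at random, is stopped after a random waiting time, and then travels back to the origin along a deterministic path. For Brownian motion with exponential waiting times the stationary distribution is known to be independent of the return speed. Bodrova and Sokolov posed the inverse problem: for a given free motion, find the waiting time distributions which produce this invariance. We give an explicit formula for the only possible solution, and hence a necessary and sufficient condition, for light-tailed self-similar processes and, at constant return speed, for symmetric L\'evy processes. We then obtain sharp existence ranges for the standard models of anomalous diffusion. For a Gaussian process with Hurst exponent $H$ a solution exists if and only if $1/2\le H<1$ for return at constant speed, $1/2\le H<2$ for constant acceleration, and $H\ge1$ for a harmonic force. It is unique up to the unit of time. For L\'evy flights and space-time fractional diffusion of index $1<\alpha<2$, Poissonian resetting does not give invariance, but a resetting rate drawn anew in every run from a suitable distribution does. Such a distribution of rates also exists for sums of independent flights with indices above one, which are not self-similar.
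\end{abstract}

\maketitle

\section{Introduction}

Under stochastic resetting a random motion is repeatedly interrupted and started afresh from a fixed point, which typically creates a nonequilibrium steady state \cite{EM,review}. A foraging animal, or a colloid driven by optical tweezers \cite{exp}, needs time to get back to this point. One would expect the steady state to depend on how fast it returns.

For one-dimensional Brownian motion with Poissonian resetting it does not. The stationary probability density function (PDF) is the same for all constant return speeds \cite{Pal1,Pal2,Maso,BS1}, and for all constant return accelerations \cite{BS1}. Pal, Ku\'smierz and Reuveni \cite{Pal2} showed that Poissonian resetting gives invariance with respect to the speed whenever the steady state for instantaneous return is a Laplace distribution. This includes the telegraph process (see also \cite{Rad1}) and fractional subdiffusion. In a viscoelastic bath the invariance is lost \cite{Santra}.

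Bodrova and Sokolov \cite{BS1} derived an integral condition for invariance under arbitrary waiting times, and asked how to find the waiting time distribution which satisfies it for a given free propagator. They settled two ballistic examples. Later they proved that for Brownian motion with constant return speed the exponential distribution is the only solution in one dimension, and that there is none in two or three dimensions \cite{BS2}. Radice \cite{Rad2} examined gamma-distributed waiting times and raised the question of accelerated returns with non-exponential waiting times. Apart from motion at a fixed speed, all previous examples of invariance known to us use Poissonian resetting.

Here we solve the inverse problem for wide classes of self-similar and L\'evy processes, and find that invariance is tied neither to Poissonian resetting nor to the Laplace distribution. Table~\ref{tab} collects the results for the standard models. In Section II we formulate the problem. Section III develops the theory for self-similar motion, and Section IV applies it to anomalous diffusion with different return laws. Section V treats L\'evy processes without self-similarity, and Section VI concludes. Two technical proofs are given in the Appendices.

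\begin{table*}
\caption{Necessary and sufficient conditions for the existence of a waiting time distribution with finite mean run duration which makes the stationary PDF independent of the return speed, the acceleration or the spring constant. The models are defined by Eq.~(\ref{family}). Whenever the distribution exists, it is unique up to the unit of time.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Displacement process & Constant speed & Constant acceleration & Harmonic force\\ \hline
Gaussian ($\alpha=2$, $\gamma=1$) & $1/2\le H<1$ & $1/2\le H<2$ & $H\ge1$\\
Grey Brownian ($\alpha=2$) & $\gamma/2\le H<1$ & $\gamma/2\le H<2$ & $H\ge1$\\
Stable ($\gamma=1$) & $\alpha>1$, $1/2\le H<1$ & $\alpha>1/2$, $1/2\le H<2$ & $H\ge1$\\
Space-time fractional ($H=\gamma/\alpha$) & $\alpha>1$ & $\alpha>1/2$ & $\alpha\le\gamma$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Stationary state}

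\subsection{Model}

We use the reset-return model of Ref.~\cite{BS1}. The motion consists of independent runs, so that any internal clock or memory is renewed at each restart. In the displacement phase of a run the position $X(t)$ has a symmetric PDF $p(x|t)$. This phase ends after a time $T>0$ which is independent of $X$. We call the distribution $\psi$ of $T$ the \emph{protocol}. It need not have a density. The survival probability is $\Psi(t)={\rm Prob}(T>t)$.

The return from $x_0=X(T)$ follows
\begin{equation}
x(t)=x_0\,h(t/t_{\rm ret}),\qquad t_{\rm ret}=\varepsilon|x_0|^\kappa ,
\end{equation}
with $0\le\kappa\le1$. The continuous function $h$ decreases from $h(0)=1$ to $h(1)=0$ and is concave, i.e., the particle does not slow down. The parameter $\varepsilon>0$ sets the duration of the return. Throughout we admit only protocols for which $\av{T}$ and $\av{|x_0|^\kappa}$ are finite, so that the mean duration of a run is finite.

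\subsection{Condition of invariance}

Let $U$ be uniform on $(0,1)$ and independent of everything else, and put $V=h(U)$. The stationary PDF $P(x)$, understood as the long-run fraction of time spent near $x$, is the mean occupation density of a run divided by its mean duration \cite{BS1}. For a bounded function $f$,
\begin{equation}\label{stat}
\int f(|x|)P(x)\,dx=\frac{\rho_1[f]+\varepsilon\rho_2[f]}{\av{T}+\varepsilon\av{|x_0|^\kappa}},
\end{equation}
where
\begin{align}
\rho_1[f]&=\int_0^\infty\Psi(t)\av{f(|X(t)|)}\,dt,\\
\rho_2[f]&=\av{|x_0|^\kappa f(V|x_0|)}.
\end{align}
We call the protocol \emph{invariant} if $P$ does not depend on $\varepsilon$. By Eq.~(\ref{stat}), this happens if and only if the two measures are proportional \cite{BS1}:
\begin{equation}\label{inv}
\rho_2=C\rho_1,\qquad C>0 .
\end{equation}
Taking $f=1$ gives $C=\av{|x_0|^\kappa}/\av{T}$. Our task is to solve Eq.~(\ref{inv}) for $\psi$.

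\subsection{Return laws}

The return enters only through $\kappa$ and $w(s)=\av{V^s}$. Concavity gives $V\ge1-U$, so $w(s)$ is finite for $s>-1$.

For return at a constant speed $v$ we have $\kappa=1$, $\varepsilon=1/v$ and uniform $V$. For a unit mass released from rest in the potential $a|x|^n$ with $0<n\le2$, the speed is $[2a(|x_0|^n-|x|^n)]^{1/2}$. Then $\varepsilon\propto a^{-1/2}$, the density of $V$ is proportional to $(1-V^n)^{-1/2}$, and
\begin{equation}\label{wn}
\kappa=1-\frac n2,\qquad
w(s)\propto\frac{\Gamma\left(\frac{1+s}{n}\right)}{\Gamma\left(\frac{1+s}{n}+\frac12\right)} .
\end{equation}
Constant acceleration corresponds to $n=1$, and the harmonic force to $n=2$. Constant speed ($\kappa=1$) and constant acceleration ($\kappa=1/2$) share the expression
\begin{equation}\label{wk}
w(s)\propto\Gamma(1+s)/\Gamma(1+s+\kappa).
\end{equation}

\section{Self-similar displacement}

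\subsection{Equation for the moments}

Let $|X(t)|$ be distributed as $t^HZ$, with $H>0$ and a random variable $Z>0$. We assume that $m(s)=\av{Z^s}$ is finite in a neighborhood of $s=0$. We also assume $m(\kappa)<\infty$, since otherwise no protocol has a finite mean return time. Define
\begin{equation}\label{F}
F(s)=\frac{\av{T^{1+Hs}}}{\av{T}},\qquad b=\frac1H-\kappa .
\end{equation}
The function $F$ is continuous and bounded in the strip $-1/H\le\re s\le0$, and analytic inside it. For $f(x)=x^s$,
\begin{align*}
\rho_1[f]&=\av{T}\,m(s)F(s)/(1+Hs),\\
\rho_2[f]&=\av{T}\,w(s)\,m(s+\kappa)F(s-b).
\end{align*}
Equation (\ref{inv}) thus becomes
\begin{equation}\label{rec}
CF(s)=R(s)F(s-b),
\end{equation}
with the known function
\begin{equation}\label{R}
R(s)=(1+Hs)\,w(s)\,\frac{m(s+\kappa)}{m(s)} .
\end{equation}
A finite measure on $(0,\infty)$ is determined by its moments of imaginary order, and the zeros of $m$ on the imaginary axis are isolated. Hence invariance is equivalent to Eq.~(\ref{rec}) on that axis. It also implies Eq.~(\ref{rec}) for all real $s>-1/H$ at which $w(s)$, $m(s)$ and $m(s+\kappa)$ are finite.

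Multiplying $T$ by a constant $c$ preserves invariance and multiplies $C$ by $c^{-Hb}$. For $b>0$, uniqueness at fixed $C$ is therefore the same as uniqueness up to the unit of time.

Recurrences like Eq.~(\ref{rec}) are well studied in connection with length-biased distributions \cite{Pakes} and exponential functionals \cite{HY,PS}. We borrow three tools from that literature: logarithmic convexity \cite{Webster,HY}, infinite divisibility of the logarithm \cite{Berg,HY}, and a growth estimate for the periodic quotient of two solutions \cite{KP}. The main difficulty here is to decide when the solution belongs to a probability distribution.

\subsection{Fast spreading}\label{fast}

Suppose first that $\kappa H\ge1$. Let $T_q$ and $Z_q$ denote variables whose distributions are those of $T$ and $Z$ reweighted by the $q$th power. After normalization, $\rho_1$ and $\rho_2$ are the distributions of
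\begin{equation}
U^H\,T_1^H\,Z\qquad\text{and}\qquad V\,T_{\kappa H}^H\,Z_\kappa ,
\end{equation}
respectively, each with independent factors.

Every factor on the right is stochastically at least as large as its partner on the left. Indeed, $H\ge1$ gives $U^H\le U\le h(1-U)$, and reweighting by an increasing function shifts a distribution upwards. The three pairs can thus be realized independently so that the inequalities hold almost surely. The products can then have the same distribution only if the members of each pair coincide. This forces $H=\kappa=1$, linear $h$ and constant $Z$.

\emph{For $\kappa H\ge1$ there is no invariant protocol, unless both the displacement and the return take place at fixed speeds.} In that exceptional case every protocol is invariant \cite{BS1}. In the rest of this Section $\kappa H<1$, i.e., $b>0$.

\subsection{General solution for light tails}

We call $Z$ light-tailed if all its positive moments are finite and
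\begin{equation}\label{light}
\lim_{s\to\infty}\frac{m(s+1)\,m(s-1)}{m(s)^2}=1 .
\end{equation}
This holds, for example, for bounded, Gaussian and stretched exponential distributions. Since $\ln m$ is convex, Eq.~(\ref{light}) implies that the increment of $(\ln m)'$ over an interval of fixed length tends to zero at infinity. Also $(\ln w)'\to0$, because the support of $V$ ends at $1$. Consequently, for every fixed $\delta$,
\begin{equation}\label{slow}
R(s+\delta)/R(s)\to1\qquad(s\to\infty).
\end{equation}

Let the protocol be invariant. Equation (\ref{rec}) shows that $F(s)$ is finite for all $s\ge-b$, and that
\begin{equation}
F(s)=\frac{F(s+Nb)}{F(Nb)}\prod_{j=1}^N\frac{R(jb)}{R(s+jb)} .
\end{equation}
The function $\ln F$ is convex, and its mean slope on $[z-b,z]$ equals $b^{-1}\ln[R(z)/C]$. Its mean slope between $Nb$ and $s+Nb$ is therefore bracketed by the values of this expression at $z=(N-1)b$ and $z=(N+1)b+|s|$. By Eq.~(\ref{slow}), both values are $b^{-1}\ln[R(Nb)/C]+o(1)$. Hence $F(s)=C^{-s/b}F_*(s)$, where
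\begin{equation}\label{prod}
F_*(s)=\lim_{N\to\infty}R(Nb)^{s/b}\prod_{j=1}^N\frac{R(jb)}{R(s+jb)} .
\end{equation}

Conversely, suppose that this limit exists for $s\ge-b$ and has the form (\ref{F}) for some $T$. Equations (\ref{slow}) and (\ref{prod}) give $F_*(s)=R(s)F_*(s-b)$ for $s\ge0$. Then $\rho_1$ and $\rho_2$ have equal finite moments of all real orders $s\ge0$, and so they coincide.

\emph{For a light-tailed self-similar process with $\kappa H<1$, an invariant protocol exists if and only if $F_*(s)=\av{T^{1+Hs}}/\av{T}$ on $s\ge-b$ for some positive random variable $T$. The invariant protocols are then exactly the distributions of the multiples of $T$.}

\subsection{Construction of the protocol}\label{constr}

The following construction verifies existence in practice, and applies to heavy tails as well. Suppose that on the imaginary axis $R$ has no zeros or poles, and
\begin{equation}\label{kernel}
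\frac{d}{ds}\ln R(s)=\int_{-\infty}^\infty e^{su}\chi(u)\,du .
\end{equation}
Let the kernel $\chi$ be bounded and integrable, with one-sided limits $\chi(0^\pm)$, and let
\begin{equation}\label{hyp}
\chi\ge0,\qquad\int_0^\infty e^{\kappa u}\chi(-u)\,du<\infty .
\end{equation}
We put
\begin{align}
\Pi(u)&=\frac{\chi(u)}{u\,(1-e^{-bu})},\label{Pi}\\
\ln F_0(s)&=\int_{-\infty}^\infty(e^{su}-1-su)\,\Pi(u)\,du .\label{F0}
\end{align}
The function $\Pi$ is non-negative and $O(u^{-2})$ at zero, and $|u|\Pi(u)$ is integrable at infinity. Equation (\ref{F0}) is therefore a L\'evy--Khintchine formula: $F_0(s)=\av{e^{s\xi}}$ for an infinitely divisible random variable $\xi$.

For real $s$ this average is finite exactly when $e^{su}\Pi(u)$ is integrable over $|u|>1$ (Ref.~\cite{Sato}, Sec.~25). Since $1/H-b=\kappa$, Eq.~(\ref{hyp}) makes it finite for $-1/H\le s\le0$. We can thus define a protocol by
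\begin{equation}\label{protocol}
\Psi(t)=\frac{\av{e^{-\xi/H}\,\Theta(e^{\xi/H}-t)}}{\av{e^{-\xi/H}}},
\end{equation}
where $\Theta$ is the step function. It has a finite mean, and its function (\ref{F}) is $F_0$. The mean return time is finite because $\kappa H<1$. Finally,
\[
\frac{d}{ds}\ln\frac{F_0(s)}{F_0(s-b)}=\int e^{su}\,u(1-e^{-bu})\,\Pi(u)\,du ,
\]
which equals the right side of Eq.~(\ref{kernel}). Hence $F_0$ satisfies Eq.~(\ref{rec}) with some $C>0$.

\emph{Under conditions (\ref{kernel}) and (\ref{hyp}) the protocol (\ref{protocol}) is invariant. It is the only one, up to the unit of time, if}
\begin{equation}\label{four}
\chi(0^+)+\chi(0^-)<4 .
\end{equation}
The uniqueness is proved in Appendix \ref{AppA}.

\subsection{Obstructions}\label{obstr}

Suppose that $1/R$ continues analytically along the real axis from $0$ to a point $s_0\in(-1/H,0)$, and vanishes there. For an invariant protocol and small negative $s$,
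\begin{equation}\label{landau}
\av{T^{H(s+\kappa)}}=C\av{T}\,F(s)/R(s).
\end{equation}
The left side is the Laplace transform of a positive measure in the variable $\ln T$. A finite endpoint of the convergence interval of such a transform is a singular point (Ref.~\cite{Widder}, Chap.~II, Theorem 5b). The right side is analytic at every point of $[s_0,0)$. The left side must therefore converge at $s_0$ and vanish there, which is impossible for the average of a positive quantity. \emph{Such a zero of $1/R$ excludes all protocols.}

For constant return speed there is also an obstruction in real space. Let $Z$ have a bounded Lipschitz density $g$ on $[0,\infty)$, with right derivative $g'(0)$. Equation (\ref{inv}) reads
\begin{equation}\label{real}
{\rm Prob}(|x_0|>x)=C\int_0^\infty\Psi(t)\,t^{-H}g(xt^{-H})\,dt .
\end{equation}
At $x=0$ this gives $1=Cg(0)\av{T^{1-H}}/(1-H)$, so $g(0)>0$.

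Now let $H<1/2$. We subtract Eq.~(\ref{real}) from its value at zero, divide by $x$, and let $x\to0$. Fatou's lemma on the left and dominated convergence on the right give
\[
g(0)\av{T^{-H}}\le-Cg'(0)\frac{\av{T^{1-2H}}}{1-2H}.
\]
A decreasing and an increasing function of $T$ are negatively correlated, so $\av{T^{1-2H}}\le\av{T^{-H}}\av{T^{1-H}}$. Eliminating $C$, we obtain
\begin{equation}\label{cusp}
-g'(0)\ge\frac{1-2H}{1-H}\,g(0)^2>0 .
\end{equation}
\emph{For $H<1/2$, invariance with respect to the speed requires a cusp of the free propagator at the origin.}

\section{Anomalous diffusion}

We apply these results to the family
\begin{equation}\label{family}
\av{e^{ikX(t)}}=E_\gamma\left(-|k|^\alpha t^{\alpha H}\right),
\end{equation}
where $E_\gamma$ is the Mittag-Leffler function, $0<\alpha\le2$, $0<\gamma\le1$ and $H>0$. The Gaussian case $\alpha=2$, $\gamma=1$ contains fractional and scaled Brownian motion, and the random acceleration process ($H=3/2$). For $\alpha=2$ we have the propagator of generalized grey Brownian motion \cite{Mura}, and for $\gamma=1$ that of self-similar stable motions \cite{ST}. The choice $H=\gamma/\alpha$ gives space-time fractional diffusion \cite{MLP}, the scaling limit of uncoupled continuous-time random walks, which includes L\'evy flights at $\gamma=1$.

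The variable $X(1)$ is a symmetric stable variable multiplied by the power $1/\alpha$ of an independent variable with moments $\Gamma(1+q)/\Gamma(1+\gamma q)$. With $\nu=\gamma/\alpha$, its absolute moments are \cite{MLP}
\begin{align}
m(s)&=\frac{\Gamma(1+s)}{\Gamma(1+\nu s)}\,\Lambda(s),\\
\Lambda(s)&=\frac{\Gamma(1+\frac s\alpha)\Gamma(1-\frac s\alpha)}{\Gamma(1+\frac s2)\Gamma(1-\frac s2)}
=\frac{2\sin\frac{\pi s}{2}}{\alpha\sin\frac{\pi s}{\alpha}} .
\end{align}
The moment $m(\kappa)$ is finite if and only if $\alpha>\kappa$. This condition is therefore necessary, and we assume it from now on.

The factor $1+Hs$ in $R$ contributes $e^{-u/H}$ to $\chi(-u)$ for $u>0$. All other contributions follow from the standard identity
\begin{equation}\label{gamma}
\frac{d}{ds}\ln\frac{\Gamma(c+\beta s)}{\Gamma(c'+\beta s)}
=\int_0^\infty\! e^{-su}\,\frac{e^{-c'u/\beta}-e^{-cu/\beta}}{1-e^{-u/\beta}}\,du ,
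\end{equation}
with $c,c',\beta>0$, and from its image under $s\to-s$.

\subsection{Constant speed and constant acceleration}

Let $\kappa=1$ or $\kappa=1/2$. By Section \ref{fast} we may assume $H<1/\kappa$. Equations (\ref{wk}) and (\ref{R}) give
\begin{equation}\label{Rfam}
R(s)\propto\frac{(1+Hs)\,\Gamma(1+\nu s)}{\Gamma(1+\nu s+\nu\kappa)}\,\frac{\Lambda(s+\kappa)}{\Lambda(s)} .
\end{equation}
For $u>0$ the kernel is
\begin{align}
\chi(u)&=(e^{\kappa u}-1)\,\ell(u),\label{chip}\\
\chi(-u)&=e^{-u/H}-\frac{1-e^{-\kappa u}}{e^{u/\nu}-1}+(1-e^{-\kappa u})\,\ell(u),\label{chim}
\end{align}
where
\begin{equation}
\ell(u)=\frac1{e^{\alpha u}-1}-\frac1{e^{2u}-1}\ge0 .
\end{equation}
The integrability conditions of Section \ref{constr} hold because $\kappa$ is smaller than $1/H$, $\alpha$ and $1/\nu$. Condition (\ref{four}) holds because
\[
\chi(0^+)+\chi(0^-)=1-\kappa\nu+\kappa\left(\frac2\alpha-1\right)<3 .
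\]
It remains to check the sign of $\chi(-u)$. Since $\kappa<1/\nu$, the subtracted fraction in Eq.~(\ref{chim}) is at most $e^{-u/\nu}$. \emph{An invariant protocol thus exists, and is unique up to the unit of time, whenever $\gamma/\alpha\le H<1/\kappa$.} We now obtain the exact range for three subfamilies.

\emph{Gaussian and grey Brownian motion.} For $\alpha=2$ we have $\Lambda=1$, and $1/R$ vanishes at $s_0=-2/\gamma$. If $H<\gamma/2$, then $s_0>-1/H$ and $1/R$ is analytic on $[s_0,0]$, so Section \ref{obstr} excludes invariance. The exact range is therefore
\begin{equation}
\gamma/2\le H<1/\kappa .
\end{equation}
An exponential waiting time has $F(s)=\Gamma(2+Hs)$, for which
\begin{equation}\label{expo}
\frac{F(s)}{F(s-b)}=\frac{(1+Hs)\,\Gamma(1+Hs)}{\Gamma(1+Hs+H\kappa)} .
\end{equation}
Comparing the growth of Eqs.~(\ref{Rfam}) and (\ref{expo}) at large $s$, we see that the invariant protocol is exponential exactly when $H=\gamma/2$. The known cases of diffusion and fractional subdiffusion \cite{BS1,Pal2} thus form the lower edge of the range.

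\emph{Stable motion.} For $\gamma=1$, Eq.~(\ref{chim}) reduces to
\[
\chi(-u)=e^{-u/H}-\frac{1-e^{-\kappa u}}{e^{2u}-1}\ge e^{-u/H}-e^{-2u},
\]
which is non-negative for $H\ge1/2$. The function $1/R$ equals $\Gamma(1+\frac{s+\kappa}2)/[(1+Hs)\Gamma(1+\frac s2)]$ times a factor analytic for $s\le0$. Its zero at $s_0=-2$ excludes $H<1/2$. The exact range is $1/2\le H<1/\kappa$.

\emph{Space-time fractional diffusion.} For $H=\gamma/\alpha$ the inequality $H<1/\kappa$ follows from $\alpha>\kappa$. An invariant protocol therefore exists if and only if $\alpha>\kappa$.

In this case the first factor of Eq.~(\ref{Rfam}) coincides with Eq.~(\ref{expo}). The second factor has the non-negative kernel $|e^{\kappa u}-1|\,\ell(|u|)$, for which Eq.~(\ref{protocol}) defines a positive variable that we call $1/r$. Moments of independent factors multiply, so $T$ is a unit exponential variable times $1/r$:
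\begin{equation}\label{mix}
\Psi(t)=\av{e^{-rt}} .
\end{equation}
\emph{The invariant protocol is Poissonian resetting with a rate $r$ drawn anew in each run.}

For $\alpha<2$ the rate is truly random. Indeed, $\chi(u)\simeq e^{-(\alpha-\kappa)u}$ at large $u$, so a moment $\av{T^q}$ with $q>0$ is finite exactly when
\begin{equation}
q<1+H(\alpha-\kappa).
\end{equation}
For L\'evy flights with constant return speed this threshold is $2-1/\alpha$.

\subsection{Two protocols in closed form}

Take constant return speed and $H=2/3$, so that $b=1/2$. For a Gaussian process,
\[
R(s)\propto(3+2s)\,\frac{\Gamma(1+s/2)}{\Gamma(3/2+s/2)},
\]
and Eq.~(\ref{rec}) is solved by $F(s)\propto\Gamma(7/4+s/2)\,\Gamma(1+s/2)$. Thus $T^{4/3}$ is a product of independent gamma variables with shape parameters $1$ and $1/4$, and
\begin{equation}
\psi(t)\propto t^{-1/6}K_{3/4}\big(2t^{2/3}\big),
\end{equation}
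where $K_{3/4}$ is a modified Bessel function.

For the L\'evy flight with $\alpha=3/2$ the protocol is
\begin{equation}\label{holts}
\Psi(t)=\frac{\sqrt3}{2\pi}\int_0^\infty e^{-rt}\,\frac{r^{1/3}(1+r)}{1+r^{4/3}+r^{8/3}}\,dr .
\end{equation}
To verify this, substitute $z=r^{4/3}$ and use
\[
\int_0^\infty\frac{z^p\,dz}{1+z+z^2}=\frac{2\pi}{\sqrt3}\,\frac{\sin(\pi p/3)}{\sin\pi p},\qquad|\re p|<1 .
\]
The moments of the rate are then
\[
\av{r^{-q}}=\frac{3}{4\sqrt2}\,\frac{\sin\pi q}{\sin\frac{3\pi q}{4}\,\sin\frac{3\pi(1-q)}{4}} .
\]
At $q=1+2s/3$ this is proportional to $[\Lambda(s)\cos(\frac\pi4+\frac{\pi s}2)]^{-1}$. The ratio of its values at $s$ and $s-1/2$ is $\Lambda(s+1)/\Lambda(s)$, as required.

\subsection{Harmonic force}

Here $\kappa=0$, and the moments of $Z$ cancel from Eq.~(\ref{R}):
\begin{equation}
R(s)\propto(1+Hs)\,\frac{\Gamma(1/2+s/2)}{\Gamma(1+s/2)} .
\end{equation}
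For $u>0$ we find $\chi(u)=0$ and $\chi(-u)=e^{-u/H}-(e^u+1)^{-1}$. If $H\ge1$, conditions (\ref{hyp}) and (\ref{four}) hold. If $H<1$, the zero of $1/R$ at $s_0=-1$ excludes invariance.

\emph{Whatever the distribution of $Z$, the stationary PDF can be made independent of the spring constant if and only if $H\ge1$. The protocol is unique up to the unit of time and depends only on $H$.} For example, $H=1$ gives $F(s)\propto\Gamma(3/2+s/2)$, i.e., $\Psi(t)=e^{-t^2}$. This completes the derivation of Table~\ref{tab}.

\subsection{Other power-law potentials}

For a Gaussian process and the potential $a|x|^n$ with $0<n<2$, Eq.~(\ref{wn}) gives
\begin{equation}
R(s)\propto(1+Hs)\,
\frac{\Gamma\left(\frac{1+s}n\right)\Gamma\left(\frac{1+s+\kappa}2\right)}
{\Gamma\left(\frac{1+s}n+\frac12\right)\Gamma\left(\frac{1+s}2\right)} .
\end{equation}
For $u>0$ we have $\chi(u)=0$ and
\begin{equation}\label{chin}
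e^u\chi(-u)=e^{u-u/H}-\frac1{1+e^{-(1-\kappa)u}}+\frac{1-e^{-\kappa u}}{1-e^{-2u}} .
\end{equation}
For $H<1/\kappa$ the integrability conditions hold, and $\chi(0^-)=(1+\kappa)/2$ satisfies Eq.~(\ref{four}).

Let $1<n<2$. If $H\ge1/(1+\kappa)$, the first term in Eq.~(\ref{chin}) is at least $e^{-\kappa u}$ and the third is at least $1-e^{-\kappa u}$, so $\chi\ge0$. For smaller $H$ we use Section \ref{obstr}. The two poles at $s=-1$ cancel, and $1/R$ vanishes at $s_0=-1-\kappa$. Since $\kappa<n/2$, this zero is reached before the pole at $-1-n/2$. The exact range is therefore
\begin{equation}
\frac2{4-n}\le H<\frac2{2-n}\qquad(1<n<2).
\end{equation}

Let now $n\le1$, i.e., $\kappa\ge1/2$. The right side of Eq.~(\ref{chin}) increases with both $H$ and $\kappa$. At $H=\kappa=1/2$ the kernel is that of Eq.~(\ref{chim}) for Brownian motion, which is non-negative. A unique invariant protocol thus exists for all $1/2\le H<2/(2-n)$.

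In particular, \emph{Brownian motion with return in the potential $a|x|^n$, $0<n\le2$, admits an invariant protocol if and only if $n\le1$.} For constant acceleration the exponential protocol of Ref.~\cite{BS1} is the only one.

\section{L\'evy processes}

We now drop self-similarity and consider return at a constant speed. Let $X$ be a symmetric L\'evy process which has a PDF, with $\av{e^{ikX(t)}}=e^{-t\eta(k)}$.

A finite mean return time requires $\av{|X(1)|}<\infty$, which we assume. Then $\eta$ is continuously differentiable. Moreover $\eta(k)/k^2$ is integrable at zero, because $\av{|X(1)|}=(2/\pi)\int_0^\infty(1-e^{-\eta})k^{-2}dk$. Since $\av{|X(t)|}\le(1+t)\av{|X(1)|}$, every protocol with a finite mean is admitted.

\subsection{General solution}

For a given protocol, define
\begin{equation}
G(k)=\frac1{\av{T}}\int_0^\infty\Psi(t)\av{e^{ik|X(t)|}}\,dt .
\end{equation}
This function is bounded and continuous for $\im k\ge0$, analytic for $\im k>0$, and $G(0)=1$. For real $k$,
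\begin{equation}\label{ReG}
\re G(k)=\tilde\Psi(\eta(k))/\av{T}>0,
\end{equation}
where the tilde denotes the Laplace transform.

The functions $f(x)=\sin kx$ determine finite measures on $(0,\infty)$. For these functions $\rho_1[f]=\av{T}\im G(k)$ and
\[
\rho_2[f]=\frac{\av{1-\cos kx_0}}{k}=\frac{\eta(k)}{k}\,\tilde\Psi(\eta(k)).
\]
Equation (\ref{inv}) is therefore equivalent to
\begin{equation}\label{phase}
\arg G(k)=\theta(k)\equiv\arctan\frac{\eta(k)}{Ck}
\end{equation}
for all real $k\ne0$.

Recovering an analytic function from its boundary phase is a classical problem \cite{Musk}. By Eq.~(\ref{ReG}), $\re G>0$ throughout the upper half-plane. Hence $\arg G$ is a bounded harmonic function, and Eq.~(\ref{phase}) makes it the Poisson integral of $\theta$. The function
\begin{equation}\label{GC}
G_C(k)=\exp\left[\frac{2k^2}{\pi}\int_0^\infty\frac{\theta(p)\,dp}{p\,(p^2-k^2)}\right],\quad\im k>0,
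\end{equation}
has the same phase. On the imaginary axis $0<G_C\le1$, and $G_C\to1$ as $k\to0$. Thus invariance implies $G=G_C$.

For any $C>0$, the function $G_C$ extends continuously to real $k\neq0$, because $\theta$ is continuously differentiable there \cite{Musk}. An invariant protocol must satisfy
\begin{equation}\label{crit}
\tilde\Psi(\eta(k))\propto\re G_C(k),\qquad k>0 .
\end{equation}

Conversely, suppose that a protocol satisfies Eq.~(\ref{crit}). Since $|\arg G_C|<\pi/2$, the harmonic function $\re G_C$ is positive. By the Herglotz representation, it is the Poisson integral of a positive measure plus a multiple of $\im k$. Away from zero this measure has the density $\re G_C$. An atom at zero, or a nonzero multiple of $\im k$, would make $G_C$ unbounded on the imaginary axis. Hence $\re G_C\propto\re G$ in the whole half-plane. Both functions are real on the imaginary axis, so $G_C\propto G$, and Eq.~(\ref{phase}) follows.

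\emph{A protocol is invariant with constant $C$ if and only if it satisfies Eq.~(\ref{crit}).} This equation fixes $\tilde\Psi$ on an interval up to a factor, and the factor is fixed by $\Psi(0)=1$. \emph{There is thus at most one invariant protocol for each $C$.}

For $\eta=Dk^2$ we have $G_C=(1-iDk/C)^{-1}$ and $\Psi=e^{-C^2t/D}$, which recovers the uniqueness result of Ref.~\cite{BS2}.

\subsection{Sums of L\'evy flights}

Consider distributed-order space-fractional diffusion \cite{CGS},
\begin{equation}\label{distr}
\eta(k)=\int|k|^\alpha\mu(d\alpha),
\end{equation}
where $\mu$ is a finite nonzero positive measure on $[\alpha_0,2]$ and $\alpha_0>1$. In Appendix \ref{AppB} we prove that, for every $C>0$,
\begin{equation}\label{stieltjes}
\re G_C(k)=\int_0^\infty\frac{\sigma(dr)}{r+\eta(k)},
\end{equation}
with a finite positive measure $\sigma$ such that $\int\sigma(dr)/r<\infty$. Let the rate in Eq.~(\ref{mix}) have the distribution proportional to $\sigma$. The resulting protocol has a finite mean and satisfies Eq.~(\ref{crit}).

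\emph{For every exponent (\ref{distr}) and every $C>0$ there is exactly one invariant protocol, and it is Poissonian resetting with a random rate.} In particular, a finite sum of independent L\'evy flights, possibly with a Brownian component, admits an invariant protocol if and only if all its indices exceed one.

\section{Conclusions}

We have determined when the waiting times can be chosen so that the steady state of a reset-return process does not depend on how fast the return is. Equation (\ref{prod}) answers this question for light-tailed self-similar motion, and Eq.~(\ref{crit}) answers it for symmetric L\'evy processes with constant return speed. For the standard models of anomalous diffusion the answer reduces to the inequalities of Table~\ref{tab}.

The known Poissonian cases of diffusion and fractional subdiffusion lie on the boundary of a much larger region. At constant return speed, sub-ballistic Gaussian superdiffusion has an invariant protocol, and so do L\'evy flights with a finite first moment. Gaussian subdiffusion has none, whereas fractional subdiffusion with the same Hurst exponent does. The cusp condition (\ref{cusp}) accounts for this difference.

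We have not treated runs of infinite mean duration, time-dependent distributions, or processes which are neither self-similar nor of L\'evy type. For heavy-tailed self-similar processes in general, and for Gaussian subdiffusion in potentials with $n<1$, the exact existence range remains open.

\appendix

\section{Uniqueness of the protocol}\label{AppA}

Let $F$ belong to an invariant protocol, rescaled so that it has the same $C$ as $F_0$. By Eq.~(\ref{F0}), $F_0$ has no zeros in the strip $-b\le\re s\le0$. The quotient $Q=F/F_0$ is thus continuous in this strip and analytic inside it. Equation (\ref{rec}) gives $Q(iy-b)=Q(iy)$ for real $y$. By Morera's theorem, $Q$ extends to an entire function of period $b$.

For $s=z+iy$ with $-b\le z\le0$,
\begin{equation}
\ln\frac{F_0(z)}{|F_0(s)|}=\int(1-\cos yu)\,e^{zu}\,\Pi(u)\,du .
\end{equation}
For any $\delta>0$ the contribution of $|u|>\delta$ is bounded uniformly in $z$ and $y$. As $u\to0^\pm$ we have $u^2e^{zu}\Pi(u)\to\chi(0^\pm)/b$, uniformly in $z$. Also,
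\[
\int_0^\infty\frac{1-\cos yu}{u^2}\,du=\frac{\pi|y|}2 .
\]
Since $F$ is bounded in the strip, it follows that $|Q(s)|=O(e^{A|y|})$ for every $A>\pi[\chi(0^+)+\chi(0^-)]/(2b)$. Under condition (\ref{four}) we may take $A<2\pi/b$.

The Fourier coefficients
\[
Q_j=\frac1b\int_{-b}^0Q(z+iy)\,e^{-2\pi ij(z+iy)/b}\,dz
\]
do not depend on $y$, and are $O(e^{A|y|+2\pi jy/b})$. Letting $y\to-\infty$ for $j>0$ and $y\to+\infty$ for $j<0$, we obtain $Q_j=0$ for $j\ne0$. Hence $Q=Q(0)=1$. Thus $F=F_0$ on the imaginary axis, and the two protocols coincide.

\section{Existence of the distribution of rates}\label{AppB}

We use the following characterization of Stieltjes functions (Ref.~\cite{SSV}, Chap.~7). If $S$ is analytic off $(-\infty,0]$, positive on $(0,\infty)$, and $\im S\le0$ in the upper half-plane, then
\begin{equation}\label{St}
S(\lambda)=c_0+\int_{[0,\infty)}\frac{\sigma(dr)}{\lambda+r},
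\end{equation}
with $c_0\ge0$ and a positive measure $\sigma$.

\emph{Change of variable.} For $\varphi=\arg k\in[0,\pi]$ put
\[
B(k)=\int k^{\alpha-1}\mu(d\alpha),\qquad\eta(k)=kB(k).
\]
The phases of the integrand lie in $[(\alpha_0-1)\varphi,\varphi]$, an interval of length at most $(2-\alpha_0)\pi<\pi$. Hence $\arg B$ lies in the same interval, and
\begin{equation}\label{modB}
B(|k|)\cos\frac{(2-\alpha_0)\pi}{2}\le|B(k)|\le B(|k|).
\end{equation}
Let $\Omega$ be the set of $k$ with $0<\varphi<\pi$ and $\varphi+\arg B<\pi$. It contains the open first quadrant, and $\eta$ maps it into the upper half-plane.

By Eq.~(\ref{modB}) and $\varphi\le\arg\eta\le2\varphi$, preimages of compact sets under this map are compact. All points $\lambda$ of the half-plane therefore have the same positive number of preimages, counted with multiplicity. As $\lambda$ approaches a positive number, its preimages have $\varphi\to0$. They converge to the unique positive preimage of that number, where $\eta'\neq0$. The number of preimages is thus one. So $\eta$ has an analytic inverse $k(\lambda)\in\Omega$, continuous up to the positive axis.

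In $\Omega$ we have $2\arg B\le\varphi+\arg B<\pi$, so $0<\arg B<\pi/2$. Consequently $C+iB\neq0$, and its phase $\vartheta$ satisfies
\begin{equation}\label{vth}
0<\vartheta<\frac\pi2+\arg B<\pi .
\end{equation}
Define
\begin{equation}
S(\lambda)=\frac{C\,G_C(k)}{C+iB(k)},\qquad k=k(\lambda).
\end{equation}
For $k>0$ we have $\vartheta=\theta$, and so
\begin{equation}\label{Sreal}
S(\eta(k))=|G_C(k)|\cos\theta(k)=\re G_C(k)>0 .
\end{equation}

\emph{Phase of $S$.} In the first quadrant $\arg G_C$ is bounded and harmonic. It equals $\theta\in(0,\pi/2)$ on the real axis and zero on the imaginary axis. The maximum principle gives
\[
0\le\arg G_C\le\frac\pi2-\varphi,\qquad\arg G_C\le\vartheta .
\]
Thus $\arg S=\arg G_C-\vartheta$ lies in $(-\pi,0]$ there.

For $k\in\Omega$ with $\varphi\ge\pi/2$, the symmetry $G_C(-\bar k)=\overline{G_C(k)}$ gives $\pi/2-\varphi\le\arg G_C\le0$. With Eq.~(\ref{vth}) we obtain
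\[
0\ge\arg S>-\varphi-\arg B>-\pi .
\]
Therefore $\im S\le0$ in the whole upper half-plane. By Eq.~(\ref{Sreal}) and Schwarz reflection, $S$ is analytic off $(-\infty,0]$, and Eq.~(\ref{St}) holds.

\emph{Normalization.} On the ray $\varphi=\pi/4$, Eq.~(\ref{GC}) gives
\[
\ln|G_C(k)|=-\frac2\pi\int_0^\infty\frac{\theta(p)\,|k|^4\,dp}{p\,(p^4+|k|^4)}\le0 .
\]
For $p\ge1$ we have $\pi/2-\theta(p)\le C/B(p)=O(p^{1-\alpha_0})$. Keeping only this range of $p$, we find
\[
\ln|G_C(k)|\le-\frac14\ln(1+|k|^4)+O(1).
\]
On the same ray $\arg B\le\pi/4$, so $|C+iB|\ge\max(C,|B|)/\sqrt2$. Hence both $|S|\le\sqrt2\,|G_C|$ and $|\lambda S|\le\sqrt2\,C|kG_C|$ are bounded there.

Along this ray $|\lambda|$ takes all positive values, and $0<\arg\lambda\le\pi/2$. All terms of Eq.~(\ref{St}) then lie in one quadrant, so $|S(\lambda)|\ge S(|\lambda|)/\sqrt2$. It follows that $S(\lambda)$ and $\lambda S(\lambda)$ are bounded on the positive axis. The limit $\lambda\to\infty$ shows that $c_0=0$ and that $\sigma$ is finite. The limit $\lambda\to0$ shows that $\sigma$ has no atom at zero and that $\int\sigma(dr)/r<\infty$. Together with Eq.~(\ref{Sreal}), this proves Eq.~(\ref{stieltjes}).

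\begin{thebibliography}{99}
\bibitem{EM} M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. \textbf{106}, 160601 (2011).
\bibitem{review} M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A \textbf{53}, 193001 (2020).
\bibitem{exp} O. Tal-Friedman, A. Pal, A. Sekhon, S. Reuveni, and Y. Roichman, J. Phys. Chem. Lett. \textbf{11}, 7350 (2020).
\bibitem{Pal1} A. Pal, {\L}. Ku\'smierz, and S. Reuveni, Phys. Rev. E \textbf{100}, 040101(R) (2019).
\bibitem{Pal2} A. Pal, {\L}. Ku\'smierz, and S. Reuveni, New J. Phys. \textbf{21}, 113024 (2019).
\bibitem{Maso} A. Mas\'o-Puigdellosas, D. Campos, and V. M\'endez, Phys. Rev. E \textbf{100}, 042104 (2019).
\bibitem{BS1} A. S. Bodrova and I. M. Sokolov, Phys. Rev. E \textbf{101}, 052130 (2020); arXiv:1907.12326.
\bibitem{Rad1} M. Radice, Phys. Rev. E \textbf{104}, 044126 (2021).
\bibitem{Santra} I. Santra and D. Das, arXiv:2603.17027.
\bibitem{BS2} A. S. Bodrova and I. M. Sokolov, Phys. Rev. E \textbf{102}, 032129 (2020); arXiv:2002.11753.
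\bibitem{Rad2} M. Radice, J. Phys. A \textbf{55}, 224002 (2022); arXiv:2201.01829.
\bibitem{Pakes} A. G. Pakes, J. Stat. Plann. Inference \textbf{63}, 285 (1997).
\bibitem{HY} F. Hirsch and M. Yor, Bernoulli \textbf{19}, 1350 (2013).
\bibitem{PS} P. Patie and M. Savov, Electron. J. Probab. \textbf{23}, no. 75 (2018).
\bibitem{Webster} R. Webster, J. Math. Anal. Appl. \textbf{209}, 605 (1997).
\bibitem{Berg} C. Berg, J. Comput. Appl. Math. \textbf{199}, 23 (2007).
\bibitem{KP} A. Kuznetsov and J. C. Pardo, Acta Appl. Math. \textbf{123}, 113 (2013).
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions} (Cambridge University Press, Cambridge, 1999).
\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform} (Princeton University Press, Princeton, 1941).
\bibitem{Mura} A. Mura and G. Pagnini, J. Phys. A \textbf{41}, 285003 (2008).
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes} (Chapman and Hall, New York, 1994).
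\bibitem{MLP} F. Mainardi, Yu. Luchko, and G. Pagnini, Fract. Calc. Appl. Anal. \textbf{4}, 153 (2001).
\bibitem{Musk} N. I. Muskhelishvili, \emph{Singular Integral Equations} (Noordhoff, Groningen, 1953).
\bibitem{CGS} A. V. Chechkin, R. Gorenflo, and I. M. Sokolov, Phys. Rev. E \textbf{66}, 046129 (2002).
\bibitem{SSV} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, Berlin, 2012).
\end{thebibliography}

\end{document}
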